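\documentclass{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}

\title[Classical exterior solutions: a short proof]{A short proof of classical solvability of the exterior Dirichlet problem for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao and Bao recently showed that the exterior Dirichlet problem for Hessian quotient equations has a classical admissible solution with prescribed asymptotic Hessian and gradient, provided the source satisfies an integral tail condition. We give a short proof of their theorem under the same hypotheses. The approximating solutions are differentiated neither near the obstacle nor near the moving outer boundary. A single subsolution and a Newton potential confine them to a strip whose width tends to zero at infinity, and an elementary flatness estimate makes their limit classical far away. One further Dirichlet problem, on a fixed annulus, then gives regularity up to the obstacle.
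\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

Let $n\ge3$ and $0\le l<k\le n$, and let $\Omega\subset\mathbb R^n$ be a bounded domain. This paper concerns the problem
\begin{equation}\label{eq:problem}
\begin{cases}
S_{k,l}(D^2u):=\dfrac{S_k(D^2u)}{S_l(D^2u)}=g(x)&\text{in }E:=\mathbb R^n\setminus\overline\Omega,\\[4pt]
u=\phi&\text{on }\partial\Omega,\\
\lambda(D^2u)\in\Gamma_k&\text{in }E.
\end{cases}
\end{equation}
We write $\lambda(M)$ for the eigenvalues of $M\in\Sym(n)$, $\sigma_j$ for the elementary symmetric polynomials (with $\sigma_0=1$), $S_j(M)=\sigma_j(\lambda(M))$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

The linear theory of exterior problems goes back to Meyers and Serrin \cite{MS}. Caffarelli and Li \cite{CL} treated the Monge--Amp\`ere equation with quadratic behavior at infinity. Viscosity solutions were later obtained for $k$-Hessian equations in \cite{DB,BLL} and for Hessian quotient equations in \cite{LL,LLZ,JLL}, the last of these allowing a nonconstant source.

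Smooth solutions are more recent. Li and Xiao \cite{LX} found them for $k$-Hessian equations outside star-shaped, strictly $(k-1)$-convex domains, by estimating solutions on expanding annuli uniformly in the outer radius. Bao and Jiang \cite{BJ} reached all admissible asymptotic matrices by measuring distance with the linearized operator. Lei and Li \cite{LeiLi1,LeiLi2} developed these ideas for mixed Hessian quotients and for the special Lagrangian equation. For \eqref{eq:problem}, the theorem below is due to Liao and Bao \cite{LB}. Our contribution is a simpler proof.

We first fix the terminology. Let $\nu$ be the outward unit normal of $\Omega$, and let $\kappa$ be the vector of principal curvatures of $\partial\Omega$, taken positive for a ball.

\begin{definition}
A $C^2$ function $u$ is \emph{admissible} (or $k$-admissible) if $\lambda(D^2u)\in\Gamma_k$ at every point. We call $\Omega$ \emph{strictly star-shaped} about the origin if $x\cdot\nu>0$ on $\partial\Omega$, and \emph{strictly $(k-1)$-convex} if $\sigma_j(\kappa)>0$ on $\partial\Omega$ for $1\le j\le k-1$.
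\end{definition}

\emph{The tail condition.} Suppose $\lambda(A)\in\Gamma_k$ and $S_{k,l}(A)=1$. Define a positive definite matrix $G_A$ and a norm by
\[
DS_{k,l}(A)[H]=(k-l)\tr(G_AH),\qquad |x|_A=(x^TG_A^{-1}x)^{1/2}.
\]
Following \cite{LB}, condition $(\mathrm H_A)$ asks for $R_0>0$ and $C^2$ functions $g_0>0$ and $\varepsilon\ge0$ on $[R_0,\infty)$, with $g_0\to1$ and $\varepsilon\to0$ at infinity, such that
\[
|g(x)-g_0(|x|_A)|\le\varepsilon(|x|_A)\qquad\text{for }|x|_A\ge R_0
\]
and
\begin{equation}\label{eq:tail}
\int_{R_0}^\infty r\,\widehat m(r)^2\,dr<\infty,\qquad \int_{R_0}^\infty r\,\varepsilon(r)\,dr<\infty,
\end{equation}
where
\[
m:=|g_0-1|+\varepsilon,\qquad \widehat m(r):=m(r)+r^{-n}\int_{R_0}^rs^{n-1}m(s)\,ds.
\]

\begin{theorem}[{\cite[Theorem 1.1]{LB}}]\label{thm:main}
Fix integers $n\ge3$, $0\le l<k\le n$, $q\ge4$, and a number $\alpha\in(0,1)$. Suppose that
\begin{enumerate}
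\item $\Omega\subset\mathbb R^n$ is a bounded $C^{q,\alpha}$ domain, strictly star-shaped about the origin and strictly $(k-1)$-convex, and $\phi\in C^{q,\alpha}(\partial\Omega)$;
\item $A\in\Sym(n)$ satisfies $\lambda(A)\in\Gamma_k$ and $S_{k,l}(A)=1$;
\item $g\in C^{q-2,\alpha}(\mathbb R^n)$ satisfies $\inf g>0$, $\|g\|_{C^2(\mathbb R^n)}<\infty$, and $(\mathrm H_A)$.
\end{enumerate}
Then for each $b\in\mathbb R^n$ there is an admissible solution $u\in C^{q,\alpha}_{\mathrm{loc}}(\overline E)$ of \eqref{eq:problem} such that, as $|x|\to\infty$,
\begin{equation}\label{eq:asymptotics}
u(x)-\tfrac12x^TAx-b\cdot x=o(|x|),\qquad Du(x)-Ax\to b,\qquad D^2u(x)\to A.
\end{equation}
\end{theorem}

\begin{remark}
Our proof uses the global bound on $g$ only through $\sup|Dg|<\infty$. Higher derivatives of $g$ are needed only locally.
\end{remark}

The proof in \cite{LB} truncates the source, assembles lower barriers in several stages, and builds an upper barrier from an auxiliary nonlinear problem. It then estimates gradients and Hessians on both boundary components of the expanding annuli and invokes a global Hessian bound independent of the radius. A blow-down argument and a boundary regularity theorem complete it. We replace these steps with three ingredients.

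First, one linear ordinary differential equation produces a far-field subsolution with arbitrarily large initial slope. A single gluing therefore gives a global subsolution $\underline u$. By concavity, the annular solutions exceed $\underline u$ by at most a Newton potential, which tends to zero at infinity.

Second, on a distant unit ball the annular solutions are consequently close to a quadratic polynomial with Hessian $A$. A flatness estimate, proved here in full, turns this into closeness in $C^{2,1/2}$. This gives compactness far away and all three limits in \eqref{eq:asymptotics}.

Third, the limit is now regular on a large sphere. We solve the Dirichlet problem inside that sphere once more and identify the two solutions by comparison. Thus no derivative estimate uniform in the outer radius is needed near either boundary.

Beyond the standard algebraic properties of the operator and textbook elliptic theory, the only external input is Guan's existence theorem on bounded domains \cite{Guan}, on which \cite{LX,LB} also rest. Several ideas are borrowed. The adapted norm comes from \cite{BJ}. The barrier built from the Minkowski functional is used in \cite{LX,LB}. The radial corrector $\Phi$ and the use of $\widehat m^2$ to absorb its quadratic error come from \cite{LB}. A decay rate slower than the harmonic one is used to the same end in \cite{LeiLi1}. The flatness estimate is a special case of Savin's small perturbation theorem \cite{Savin}, in the nonhomogeneous form of \cite{LZ,Fan}. Our proof of it uses the sliding paraboloids of \cite{Savin} and Caffarelli's iteration \cite{Caf}. It is short because concavity lets the mean value inequality replace the usual covering argument.

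Section~\ref{sec:sub} constructs the subsolution. Section~\ref{sec:estimates} contains the estimates for the annular solutions, and Section~\ref{sec:limit} completes the proof. Appendix~\ref{app} states Guan's theorem and the form in which we apply it.

\section{The concave operator and construction of a global subsolution}\label{sec:sub}

Throughout, $|M|$ is the operator norm of a matrix, $B_r=B_r(0)$, and
\[
P(x):=\tfrac12x^TAx+b\cdot x.
\]

\subsection{The concave operator and the barrier at the obstacle}

Put
\[
\Gamma:=\{M\in\Sym(n):\lambda(M)\in\Gamma_k\},\qquad F:=S_{k,l}^{1/(k-l)},\qquad f:=g^{1/(k-l)},
\]
so that the equation reads $F(D^2u)=f$. We use the following classical facts \cite{CNS,Tru}. The set $\Gamma$ is an open convex cone. On it $F$ is smooth, positive, concave and homogeneous of degree one, and $DF$ is positive definite. If $M\in\Gamma$ and $M'\ge M$, then $M'\in\Gamma$ and $F(M')\ge F(M)$, with strict inequality unless $M'=M$.

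The \emph{comparison principle} follows. If $v,w\in C^2(\overline D)$ are admissible in a bounded domain $D$ and $F(D^2v)\ge F(D^2w)$, then $v-w$ attains its maximum on $\partial D$. Indeed, $v-w+s|x|^2$ has no interior maximum when $s>0$.

By a \emph{strict subsolution} on a set we mean an admissible $C^2$ function $v$ with $F(D^2v)>f$ at every point of that set. The next statement is Guan's theorem; see Appendix~\ref{app}.

\begin{proposition}[Bounded domains]\label{prop:guan}
Let $D$ be a bounded $C^{q,\alpha}$ domain, and let $v\in C^2(\overline D)$ be a strict subsolution on $\overline D$ with $v|_{\partial D}\in C^{q,\alpha}(\partial D)$. Then there is an admissible $u\in C^{q,\alpha}(\overline D)$ with $F(D^2u)=f$ in $D$ and $u=v$ on $\partial D$.
\end{proposition}

\begin{lemma}[Gluing]\label{lem:glue}
Let $v,w$ be strict subsolutions on $\{r_1\le|x|\le r_2\}$, with $v>w$ on $\partial B_{r_1}$ and $v<w$ on $\partial B_{r_2}$. Then some strict subsolution on this set equals $v$ near $\partial B_{r_1}$ and $w$ near $\partial B_{r_2}$.
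\end{lemma}

\begin{proof}
We use the usual regularized maximum. Let $s_0>0$ be smaller than $|v-w|$ on both spheres, and let $\chi$ be smooth and convex with $\chi(s)=|s|$ for $|s|\ge s_0$. The function $\frac12(v+w+\chi(v-w))$ has the required form near the spheres. Since $|\chi'|\le1$ and $\chi''\ge0$, its Hessian is a convex combination of $D^2v$ and $D^2w$ plus a nonnegative matrix. Concavity and monotonicity finish the proof.
\end{proof}

\begin{lemma}[Barrier at the obstacle]\label{lem:inner}
For every $R$ there is a strict subsolution $V$ on $\overline E\cap\overline B_R$ with $V=\phi$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
By strict star-shapedness, $\Omega=\{\mu<1\}$ for a function $\mu$ that is homogeneous of degree one, and positive and $C^{q,\alpha}$ away from the origin. On $\partial\Omega$ we have $D\mu=|D\mu|\nu\ne0$, and the tangential block of $D^2\mu$ has eigenvalues $|D\mu|\kappa_i$. Hence, on $\partial\Omega$ and for $1\le j\le k$,
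\[
\beta^{-j}S_j\bigl(D^2(\mu^\beta)\bigr)=S_j\bigl(D^2\mu+(\beta-1)D\mu\otimes D\mu\bigr)=S_j(D^2\mu)+(\beta-1)|D\mu|^{j+1}\sigma_{j-1}(\kappa).
\]
Fix $\beta$ so large that these quantities are positive. By homogeneity, $\mu^\beta$ is then admissible on $\mathbb R^n\setminus\{0\}$. Set
\[
V(x):=\phi\bigl(x/\mu(x)\bigr)+K\bigl(\mu(x)^\beta-1\bigr).
\]
As $K\to\infty$, $K^{-1}D^2V\to D^2(\mu^\beta)$ uniformly on $\overline E\cap\overline B_R$. So for large $K$ the function $V$ is admissible there and $F(D^2V)=KF(K^{-1}D^2V)>f$.
\end{proof}

We now substitute $G_A^{1/2}x$ for $x$. This replaces $F(M)$ by $F(G_A^{-1/2}MG_A^{-1/2})$, $A$ by $G_A^{1/2}AG_A^{1/2}$, and $b$ by $G_A^{1/2}b$. We transform $\Gamma$, $\Omega$ and the data accordingly and keep all the names. The listed properties of $F$, the three results above, and the conclusion of Theorem~\ref{thm:main} are unaffected. In the new coordinates the adapted radius is $r=|x|$, and
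\[
F(A)=1,\qquad DF(A)[H]=\tr H.
\]
Euler's identity gives $\tr A=1$, so by concavity
\begin{equation}\label{eq:trace}
F(M)\le\tr M\qquad\text{for all }M\in\Gamma.
\end{equation}
By Taylor's formula there are $C_F,\delta>0$ with $C_F\delta\le\frac18$ such that
\begin{equation}\label{eq:taylor}
A+H\in\Gamma\quad\text{and}\quad F(A+H)\ge1+\tr H-C_F|H|^2\qquad\text{whenever }|H|\le\delta.
\end{equation}

\subsection{The far-field subsolution}

Let $f_0:=g_0^{1/(k-l)}$. Since $g$ and $g_0$ are bounded below by a positive constant, $|f-f_0|\le C\varepsilon$ and $|f_0-1|\le Cm$ for $r\ge R_0$. Let $\Phi$ be the radial function with
\[
\Phi(R_0)=0,\qquad \Phi'(r)=r^{1-n}\int_{R_0}^rs^{n-1}(f_0(s)-1)\,ds.
\]
Its Hessian has eigenvalues $\Phi'/r$ and $\Phi''=f_0-1-(n-1)\Phi'/r$. Thus
\begin{equation}\label{eq:Phi}
\Delta\Phi=f_0-1,\qquad |D^2\Phi|\le C\widehat m\to0,\qquad \Phi'\to0\qquad(r\to\infty).
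\end{equation}
For the last assertion, the Cauchy--Schwarz inequality gives, when $R_0<T<r$,
\[
|\Phi'(r)|\le Cr^{1-n}\int_{R_0}^Ts^{n-1}m\,ds+C\Bigl(\int_T^\infty s\,m^2\,ds\Bigr)^{1/2},
\]
and we let $r\to\infty$ and then $T\to\infty$.

Let $e(r)$ be a constant multiple of $\varepsilon+\widehat m^2$, so large that
\begin{equation}\label{eq:e}
|f-f_0|+2C_F|D^2\Phi|^2\le\tfrac12e\qquad\text{for }r\ge R_0.
\end{equation}
Then $e$ is continuous and tends to zero, and $\int_{R_0}^\infty re\,dr<\infty$ by \eqref{eq:tail}. Fix $R_1\ge\max\{R_0,1\}$ such that $\overline\Omega\subset B_{R_1}$ and such that $|D^2\Phi|\le\delta/10$ and $e\le\delta/10$ for $r\ge R_1$.

\begin{lemma}[Far-field subsolution with large slope]\label{lem:far}
For every $a>0$ there is a positive function $\psi\in C^1([R_1,\infty))$ such that
\[
W(x):=P(x)+\Phi(x)+\int_{R_1}^{|x|}\psi(s)\,ds
\]
is a strict subsolution on $\{|x|\ge R_1\}$, and
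\[
\psi\ge\frac a3\ \text{ on }[R_1,R_1+1],\qquad \psi'\le e,\qquad \int_{R_1}^\infty\psi\,dr<\infty,\qquad \psi,\psi'\to0\ \text{ as }r\to\infty.
\]
\end{lemma}

\begin{proof}
Put $L:=10a/\delta$ and solve
\[
\psi'+\frac32\,\frac{\psi}{r+L}=e,\qquad \psi(R_1)=a.
\]
The shift $L$ makes the slope decrease slowly however large $a$ is. Explicitly,
\[
\psi(r)=(r+L)^{-3/2}\Bigl(a(R_1+L)^{3/2}+\int_{R_1}^r(s+L)^{3/2}e(s)\,ds\Bigr).
\]
Hence $\psi\ge2^{-3/2}a>a/3$ on $[R_1,R_1+1]$. With $J:=a(R_1+L)+\int_{R_1}^\infty(s+L)e\,ds<\infty$, we have $\psi\le J/(r+L)$, and $\int_{R_1}^\infty\psi\,dr=2J$ by Tonelli's theorem. The remaining properties of $\psi$ follow from its equation.

The same formula gives
\[
0<t:=\frac{\psi}{r+L}\le\frac aL+\frac25\sup_{r\ge R_1}e\le\frac\delta5.
\]
The Hessian of the last term of $W$ has radial eigenvalue $\psi'=e-\frac32t$ and $n-1$ tangential eigenvalues $\psi/r\ge t$. Let $H$ be the matrix obtained by lowering the tangential eigenvalues to $t$, and put $\tau:=e+t/2$. Since $n\ge3$,
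\[
\tr H=e+\bigl(n-\tfrac52\bigr)t\ge\tau,\qquad |H|\le3\tau,\qquad 0<\tau\le\delta/5.
\]
In particular $|D^2\Phi+H|\le\delta$. As $D^2W\ge A+D^2\Phi+H$, the function $W$ is admissible, and \eqref{eq:taylor}--\eqref{eq:e} give
\[
F(D^2W)\ge f_0+\tau-2C_F|D^2\Phi|^2-18C_F\tau^2\ge f+\tau-\tfrac12e-\tfrac9{20}\tau>f,
\]
because $e\le\tau$.
\end{proof}

\subsection{The global subsolution}

\begin{proposition}\label{prop:sub}
There is a strict subsolution $\underline u\in C^2(\overline E)$, equal to $\phi$ on $\partial\Omega$, with these properties:
\begin{enumerate}
\item $\underline u-P$ is radial for $|x|\ge R_1+1$, and $\underline u$ satisfies \eqref{eq:asymptotics};
\item $\Delta\underline u-f\le\omega(|x|)$ in $E$, for a continuous $\omega\ge0$ on $[0,\infty)$ with $\int_0^\infty r\omega\,dr<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $V$ from Lemma~\ref{lem:inner} with $R=R_1+1$, and let $\Lambda$ be the maximum of $|V-P-\Phi|$ on $\{R_1\le|x|\le R_1+1\}$. Take $W$ from Lemma~\ref{lem:far} with $a=6\Lambda+6$. Then $W-\Lambda-1$ lies strictly below $V$ on $\partial B_{R_1}$ and strictly above $V$ on $\partial B_{R_1+1}$. By Lemma~\ref{lem:glue} there is a strict subsolution $\underline u$ on $\overline E$ that equals $V$ for $|x|\le R_1$ and $W-\Lambda-1$ for $|x|\ge R_1+1$.

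By \eqref{eq:Phi} and Lemma~\ref{lem:far}, the gradient and Hessian of $\underline u-P$ tend to zero. This gives (1). For $r\ge R_1+1$,
\[
\Delta\underline u-f=f_0-f+\psi'+(n-1)\psi/r\le2e+(n-1)\psi/r.
\]
Since $re$ and $\psi$ are integrable, and $\Delta\underline u-f$ is bounded on $\overline E\cap\overline B_{R_1+1}$, (2) follows.
\end{proof}

\section{Uniform estimates on expanding annuli}\label{sec:estimates}

For $R>R_1+1$ let $D_R:=E\cap B_R$. On $\partial B_R$ the function $\underline u$ equals $P$ plus a constant. Proposition~\ref{prop:guan} therefore gives an admissible $u_R\in C^{q,\alpha}(\overline{D_R})$ with
\[
F(D^2u_R)=f\ \text{ in }D_R,\qquad u_R=\underline u\ \text{ on }\partial D_R.
\]
We bound the values of $u_R$ everywhere, but its derivatives only on distant unit balls.

\subsection{The \texorpdfstring{$C^0$}{C0} estimate}

\begin{lemma}\label{lem:C0}
There is a bounded function $N(r)$, tending to zero as $r\to\infty$, such that
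\[
\underline u\le u_R\le u_{R'}\le\underline u+N(|x|)\qquad\text{in }\overline{D_R},\quad\text{for }R_1+1<R\le R'.
\]
\end{lemma}

\begin{proof}
The first two inequalities follow in turn from the comparison principle. For the third, set
\[
N(r):=\int_r^\infty t^{1-n}\int_0^ts^{n-1}\omega(s)\,ds\,dt.
\]
By Tonelli's theorem $N(0)=\frac1{n-2}\int_0^\infty s\omega\,ds<\infty$, so $N$ decreases to zero. Also $\Delta[N(|x|)]=-\omega(|x|)$ in $E$. By \eqref{eq:trace}, $\Delta u_{R'}\ge f$. Thus $u_{R'}-\underline u-N(|x|)$ is subharmonic in $D_{R'}$, and it is nonpositive on $\partial D_{R'}$.
\end{proof}

\subsection{Solutions close to a quadratic polynomial}

The estimate of this subsection assumes no bound on the Hessian. We begin with a compactness lemma for the Laplacian.

\begin{lemma}[Compactness]\label{lem:compact}
Let $v_j$ be uniformly bounded $C^2$ functions on an open ball $B$. Suppose that for all $K,\sigma>0$ the following holds once $j$ is large enough:
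\begin{equation}\label{eq:almost}
\Delta v_j\ge-\sigma\ \text{ in }B,\qquad \Delta v_j\le\sigma\ \text{ at each point where }D^2v_j\ge-KI.
\end{equation}
Then a subsequence converges locally uniformly to a harmonic function.
\end{lemma}

\begin{proof}
\emph{Step 1. Decay of oscillation.} Put $c:=5^{-n}/3$. We claim that for $B_r(\bar x)\Subset B$,
\begin{equation}\label{eq:osc}
\limsup_{j\to\infty}\osc_{B_{r/10}(\bar x)}v_j\le(1-c)\limsup_{j\to\infty}\osc_{B_r(\bar x)}v_j.
\end{equation}
The hypothesis \eqref{eq:almost} survives a fixed translation and dilation, multiplication by a fixed positive number, and the addition of constants. So it suffices to assume that $B_r(\bar x)=B_1$ and $0\le v_j\le1$ on $\overline B_1$, and to show that $\osc_{B_{1/10}}v_j\le1-c$ for large $j$.

This is clear if $v_j>\frac1{20}$ on $B_{1/10}$. Otherwise $v_j(x_0)\le\frac1{20}$ at some $x_0\in B_{1/10}$. Let $Z$ be the compact set of points $z$ that minimize $v_j+|\cdot-y|^2$ over $\overline B_1$ for some $y\in\overline B_{1/10}$. Comparing with the value at $x_0$, we get
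\[
v_j(z)+|z-y|^2\le\tfrac1{20}+\tfrac1{25}=\tfrac9{100}.
\]
Hence $Z\subset\overline B_{2/5}$ and $v_j\le\frac1{10}$ on $Z$. At these interior minima, $y=z+\frac12Dv_j(z)$ and $D^2v_j(z)\ge-2I$. For large $j$, \eqref{eq:almost} gives $\Delta v_j\le1$ on $Z$. By the arithmetic--geometric mean inequality,
\[
0\le\det\bigl(I+\tfrac12D^2v_j\bigr)\le\bigl(1+\tfrac1{2n}\bigr)^n<2\qquad\text{on }Z.
\]
The map $z\mapsto z+\frac12Dv_j(z)$ sends $Z$ onto $\overline B_{1/10}$, so $|Z|\ge\frac12|B_{1/10}|$ by the area formula.

For $x\in B_{1/10}$ we have $Z\subset B_{1/2}(x)\subset B_1$. The first half of \eqref{eq:almost} and the mean value inequality give
\[
v_j(x)\le\frac1{|B_{1/2}|}\int_{B_{1/2}(x)}v_j+\sigma\le1-\frac9{10}\cdot\frac{5^{-n}}2+\sigma.
\]
With $\sigma=5^{-n}/10$ this is at most $1-c$, which proves \eqref{eq:osc}.

\smallskip
\emph{Step 2. The limit.} Iterating \eqref{eq:osc}, and using the continuity of each $v_j$, we see that the sequence is equicontinuous at every point. So a subsequence converges locally uniformly to a continuous function $v$. Let $\varphi$ be smooth. If $v-\varphi$ has a strict local minimum at $x$, then $v_j-\varphi$ has local minima at points $x_j\to x$. There $D^2v_j\ge D^2\varphi$, and the second half of \eqref{eq:almost} yields $\Delta\varphi(x)\le0$. At a strict local maximum, the first half yields $\Delta\varphi(x)\ge0$. Thus $v$ is a viscosity solution of Laplace's equation, hence harmonic.
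\end{proof}

Below, a \emph{quadratic} is a polynomial of degree at most two. Constants depend only on $n$, $F$ and $A$.

\begin{lemma}[Improvement of flatness]\label{lem:improve}
There are constants $\theta\in(0,\frac14)$, $C_0\ge1$ and $\eta_0\in(0,\delta)$ with the following property. Let $u\in C^2(B_1)$ be admissible, let $Q$ be a quadratic with $|D^2Q-A|\le\eta_0$, and suppose that for some $\eta\in(0,\eta_0]$,
\[
|u-Q|\le\eta,\qquad |F(D^2u)-F(D^2Q)|\le\eta_0\eta\qquad\text{in }B_1.
\]
Then there is a quadratic $Q'$ such that
\[
F(D^2Q')=F(D^2Q),\qquad |D^2Q'-D^2Q|\le C_0\eta,\qquad |u-Q'|\le\theta^{5/2}\eta\ \text{ in }B_\theta.
\]
\end{lemma}

\begin{proof}
By the interior estimates for harmonic functions, we can choose $C_0$ and $\theta$ as follows. If $v$ is harmonic and $|v|\le1$ in $B_{1/2}$, then its second-order Taylor polynomial $p$ at $0$ satisfies
\begin{equation}\label{eq:harmonic}
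\Delta p=0,\qquad |D^2p|\le C_0-1,\qquad |v-p|\le\tfrac12\theta^{5/2}\ \text{ in }B_\theta.
\end{equation}
Suppose that no $\eta_0$ works, and take counterexamples $u_j,Q_j,\eta_j$ for $\eta_0=1/j$. Then $A_j:=D^2Q_j\to A$ and $T_j:=DF(A_j)^{1/2}\to I$. For large $j$ and $x\in B_{1/2}$, set
\[
v_j(x):=\frac{(u_j-Q_j)(T_jx)}{\eta_j},\qquad F_j(X):=\frac{F(A_j+\eta_jT_j^{-1}XT_j^{-1})-F(A_j)}{\eta_j}.
\]
Then $|v_j|\le1$ and $|F_j(D^2v_j)|\le1/j$. Each $F_j$ is nondecreasing, and concavity gives $F_j(X)\le\tr X$ wherever $F_j$ is defined. By Taylor's formula, $F_j(X)\to\tr X$ uniformly on bounded sets.

We check \eqref{eq:almost}. First, $\Delta v_j\ge F_j(D^2v_j)\ge-1/j$. Next, suppose that $X=D^2v_j(x)$ satisfies $X\ge-KI$ and $\tr X>\sigma$. The segment from $-KI$ to $X$ contains a matrix $X'$ of trace $\sigma$. It satisfies $-KI\le X'\le X$, and so $|X'|\le nK+\sigma$. Consequently
\[
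1/j\ge F_j(X)\ge F_j(X')=\sigma+o(1),
\]
where $o(1)$ is uniform in $x$. This is impossible for large $j$.

By Lemma~\ref{lem:compact}, a subsequence of $v_j$ converges locally uniformly in $B_{1/2}$ to a harmonic function $v$. Since $T_j\to I$, also $(u_j-Q_j)/\eta_j\to v$ uniformly in $B_\theta$. Take $p$ as in \eqref{eq:harmonic}. For each fixed real $s$,
\[
\eta_j^{-1}\bigl[F\bigl(A_j+\eta_j(D^2p+2sI)\bigr)-F(A_j)\bigr]\to2ns.
\]
By the intermediate value theorem, the left side vanishes at some $s=s_j$ with $s_j\to0$. Then $Q_j':=Q_j+\eta_j(p+s_j|x|^2)$ satisfies the conclusion for large $j$, a contradiction.
\end{proof}

\begin{proposition}[Flatness estimate]\label{prop:flat}
There are constants $\gamma_0,C>0$ with the following property. Let $u\in C^2(B_2)$ be admissible, put $h:=F(D^2u)$, and let $Q$ be a quadratic with $D^2Q=A$. If
\[
\gamma:=\|u-Q\|_{L^\infty(B_2)}+\|h-1\|_{C^{0,1/2}(B_2)}\le\gamma_0,
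\]
then $\|u-Q\|_{C^{2,1/2}(B_1)}\le C\gamma$.
\end{proposition}

\begin{proof}
We may assume $\gamma>0$. Fix $z\in B_1$ and put
\[
Q_0(x):=Q(x)+\tfrac12(h(z)-1)(x-z)^TA(x-z),
\]
so that $F(D^2Q_0)=h(z)$ by homogeneity. If $\eta$ is a large enough fixed multiple of $\gamma$, then
\[
|D^2Q_0-A|\le\eta,\qquad |u-Q_0|\le\eta,\qquad |h(x)-h(z)|\le\eta_0\eta|x-z|^{1/2}\qquad\text{in }B_1(z).
\]
Choose $\gamma_0$ so that $(1+2C_0)\eta\le\eta_0$. We construct quadratics $Q_i$ with
\begin{equation}\label{eq:iterate}
F(D^2Q_i)=h(z),\qquad |u-Q_i|\le\eta\theta^{5i/2}\ \text{ in }B_{\theta^i}(z),\qquad |D^2Q_{i+1}-D^2Q_i|\le C_0\eta\theta^{i/2}.
\end{equation}
Given $Q_0,\dots,Q_i$, summation gives $|D^2Q_i-A|\le(1+2C_0)\eta\le\eta_0$. So Lemma~\ref{lem:improve} applies to $\theta^{-2i}u(z+\theta^ix)$ and $\theta^{-2i}Q_i(z+\theta^ix)$, with $\eta\theta^{i/2}$ in place of $\eta$. Scaling back gives $Q_{i+1}$.

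Comparing $Q_i$ with the Taylor polynomial of $u$ at $z$ shows that $D^2Q_i\to D^2u(z)$. Hence
\[
|D^2u(z)-D^2Q_i|\le2C_0\eta\theta^{i/2},\qquad |D^2u(z)-A|\le(1+2C_0)\eta.
\]
Let $z'\in B_1$ satisfy $\theta^{i+1}\le2|z-z'|<\theta^i$ with $i\ge0$. By \eqref{eq:iterate}, the $i$-th quadratics at $z$ and $z'$ differ by at most $2\eta\theta^{5i/2}$ on $B_{\theta^i/2}(z)$. Their Hessians thus differ by at most $C\eta\theta^{i/2}$, and
\[
|D^2u(z)-D^2u(z')|\le C\eta|z-z'|^{1/2}.
\]
When $2|z-z'|\ge1$, this inequality follows from the bound on $D^2u-A$. Interpolation bounds $D(u-Q)$.
\end{proof}

\subsection{Estimates on distant unit balls}

For $z\in E$ set
\[
Q_z(x):=\underline u(z)+D\underline u(z)\cdot(x-z)+\tfrac12(x-z)^TA(x-z).
\]

\begin{corollary}\label{cor:far}
There are $R_2>R_1+3$ and a function $\zeta(r)\le\delta$, tending to zero as $r\to\infty$, such that
\[
\|u_R-Q_z\|_{C^{2,1/2}(B_1(z))}\le\zeta(|z|)\qquad\text{whenever }|z|\ge R_2\text{ and }R>|z|+2.
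\]
\end{corollary}

\begin{proof}
For $x,x'\in B_2(z)$, Lemma~\ref{lem:C0} and Taylor's formula give
\[
|u_R(x)-Q_z(x)|\le\sup_{B_2(z)}\bigl(N+2|D^2\underline u-A|\bigr),
\]
while
\[
|f(x)-f(x')|\le\Bigl(2\sup_{B_2(z)}|f-1|\cdot\sup_{\mathbb R^n}|Df|\Bigr)^{1/2}|x-x'|^{1/2}.
\]
Here $Df$ is bounded, and $N$, $D^2\underline u-A$ and $f-1$ tend to zero at infinity. So the quantity $\gamma$ of Proposition~\ref{prop:flat}, formed on $B_2(z)$, tends to zero as $|z|\to\infty$, uniformly in $R$. That proposition gives the result.
\end{proof}

\section{The exterior solution, its asymptotics, and boundary regularity}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:C0}, the functions $u_R$ increase pointwise on $\overline E$ to a finite limit $u\ge\underline u$.

\smallskip
\emph{Step 1. The far region.} By Corollary~\ref{cor:far} and the Arzel\`a--Ascoli theorem, the convergence holds in $C^2_{\mathrm{loc}}$ on $\{|x|>R_2\}$. On this set $u\in C^{2,1/2}_{\mathrm{loc}}$ and $|D^2u-A|\le\delta$. Hence $u$ is admissible there and $F(D^2u)=f$. The usual Schauder bootstrap \cite[Lemma~17.16]{GT} gives $u\in C^{q,\alpha}_{\mathrm{loc}}(\{|x|>R_2\})$.

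Letting $R\to\infty$ in Corollary~\ref{cor:far} and evaluating at the center $z$, we find that
\[
u(z)-\underline u(z)\to0,\qquad Du(z)-D\underline u(z)\to0,\qquad D^2u(z)\to A\qquad\text{as }|z|\to\infty.
\]
Since $\underline u$ satisfies \eqref{eq:asymptotics}, so does $u$.

\smallskip
\emph{Step 2. Regularity up to the obstacle.} Put $R_3:=R_2+2$. We have $u>\underline u$ on $\partial B_{R_3}$. Indeed, at a point of equality $u-\underline u$ would have a local minimum, giving $f=F(D^2u)\ge F(D^2\underline u)>f$.

For $K>0$, the function
\[
w:=u+K(|x|^2-R_3^2)
\]
is a strict subsolution on $\{R_3-1\le|x|\le R_3\}$, and $w=u>\underline u$ on $\partial B_{R_3}$. If $K$ is large, then $w<\underline u$ on $\partial B_{R_3-1}$. Gluing $\underline u$ to $w$ by Lemma~\ref{lem:glue}, we obtain a strict subsolution on $\overline{D_{R_3}}$ with boundary values $\phi$ on $\partial\Omega$ and $u$ on $\partial B_{R_3}$. These boundary values are $C^{q,\alpha}$ by Step~1.

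Proposition~\ref{prop:guan} now gives an admissible solution $\widetilde u\in C^{q,\alpha}(\overline{D_{R_3}})$ with these boundary values. For $R>R_3$, both $u_R$ and $\widetilde u$ solve the equation in $D_{R_3}$ and equal $\phi$ on $\partial\Omega$. By comparison,
\[
\max_{\overline{D_{R_3}}}|u_R-\widetilde u|\le\max_{\partial B_{R_3}}|u_R-u|\to0\qquad\text{as }R\to\infty.
\]
Hence $u=\widetilde u$ on $\overline{D_{R_3}}$. The relatively open sets $\overline E\cap B_{R_3}$ and $\{|x|>R_2\}$ cover $\overline E$. Therefore $u\in C^{q,\alpha}_{\mathrm{loc}}(\overline E)$ is an admissible solution of \eqref{eq:problem}.
\end{proof}

\appendix

\section{Guan's theorem on bounded domains}\label{app}

Here we use the original coordinates. For the operator $F$ in Euclidean space, Guan's result reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Guan}}]\label{thm:guan}
Let $D\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let $q\ge4$ and $0<\alpha<1$. Let $h\in C^{q-2,\alpha}(\overline D)$ be positive, and let $\varphi\in C^{q,\alpha}(\partial D)$. Suppose that some $v\in C^2(\overline D)$ is admissible and satisfies $F(D^2v)\ge h$ on $\overline D$, with $v=\varphi$ on $\partial D$. Then there is a unique admissible $u\in C^{q,\alpha}(\overline D)$ with $F(D^2u)=h$ in $D$ and $u=\varphi$ on $\partial D$.
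\end{theorem}

No curvature condition is placed on $\partial D$. In Euclidean space the structural hypotheses of \cite{Guan} are ellipticity, concavity, and the requirement that $\inf h$ exceed the boundary values of the operator on the cone. The last holds because Maclaurin's inequality gives $F\le CS_k^{1/k}$, and $S_k=0$ on $\partial\Gamma$.

If $\partial D$ is smooth, Proposition~\ref{prop:guan} is contained in Theorem~\ref{thm:guan}. A $C^{q,\alpha}$ boundary is handled by the customary approximation, which is also needed in \cite{LB}. It uses the a priori $C^2(\overline D)$ estimate from which Theorem~\ref{thm:guan} is derived \cite[Sections 2--4]{Guan}. That estimate involves two derivatives of $h$ and $v$, and four derivatives of $\varphi$ and of $\partial D$. Indeed, the boundary enters through the distance function, an adapted frame and the second fundamental form, each differentiated at most twice.

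Choose smooth domains $D_i$ and diffeomorphisms $\Theta_i:\overline{D_i}\to\overline D$ that are bounded in $C^{q,\alpha}$ and tend to the identity in $C^4$. For our annuli it is enough to mollify the radial function of $\Omega$. Since $v$ is a strict subsolution on the compact set $\overline D$, for large $i$ the function $v\circ\Theta_i$ is an admissible subsolution for the source $f\circ\Theta_i$. Theorem~\ref{thm:guan} gives solutions $u_i$ on $D_i$ with boundary values $v\circ\Theta_i$, and they are uniformly bounded in $C^2(\overline{D_i})$. Their Hessians stay in a compact subset of $\Gamma$, because $F$ vanishes on $\partial\Gamma$ and $\inf f>0$. The global Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} then bound $u_i$ in $C^{q,\alpha}(\overline{D_i})$. A subsequence of $u_i\circ\Theta_i^{-1}$ converges in $C^2(\overline D)$ to the solution asserted in Proposition~\ref{prop:guan}.

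\begin{thebibliography}{99}

\bibitem{BJ} Bao and Jiang, work on the exterior Dirichlet problem for Hessian equations with $k$-admissible asymptotic matrices (2026), as described in \cite{LB,LeiLi2}.

\bibitem{BLL} J. Bao, H. Li, and Y. Y. Li, \emph{On the exterior Dirichlet problem for Hessian equations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6183--6200.

\bibitem{Caf} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. \textbf{56} (2003), 549--583.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

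\bibitem{DB} L. Dai and J. Bao, \emph{On uniqueness and existence of viscosity solutions to Hessian equations in exterior domains}, Front. Math. China \textbf{6} (2011), 221--230.

\bibitem{Fan} Z. Fan, \emph{A generalization of Savin's small perturbation theorem for fully nonlinear elliptic equations and applications}, arXiv:2509.01138.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Guan} B. Guan, \emph{The Dirichlet problem for fully nonlinear elliptic equations on Riemannian manifolds}, Adv. Math. \textbf{415} (2023), 108899; numbering as in arXiv:1403.2133.

\bibitem{JLL} T. Jiang, H. Li, and X. Li, \emph{The Dirichlet problem for Hessian quotient equations on exterior domains}, 2022.

\bibitem{LeiLi1} Y. Lei and Z. Li, \emph{Exterior Dirichlet problems for Hessian quotient equations of mixed type}, arXiv:2608.10834.

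\bibitem{LeiLi2} Y. Lei and Z. Li, \emph{The exterior Dirichlet problem for special Lagrangian equations}, arXiv:2609.03397.

\bibitem{LL} D. Li and Z. Li, \emph{On the exterior Dirichlet problem for Hessian quotient equations}, J. Differential Equations \textbf{264} (2018), 6633--6662.

\bibitem{LLZ} H. Li, X. Li, and S. Zhao, \emph{Hessian quotient equations on exterior domains}, arXiv:2004.06908.

\bibitem{LX} Y. Y. Li and L. Xiao, \emph{Exterior Dirichlet problem for Hessian equations on a non-convex ring}, arXiv:2507.08993.

\bibitem{LZ} Y. Lian and K. Zhang, \emph{Pointwise regularity for locally uniformly elliptic equations and applications}, preprint, 2024.

\bibitem{LB} Y. Liao and J. Bao, \emph{Existence of classical solutions to the exterior Dirichlet problem for Hessian quotient equations}, arXiv:2608.12744.

\bibitem{MS} N. Meyers and J. Serrin, \emph{The exterior Dirichlet problem for second order elliptic partial differential equations}, J. Math. Mech. \textbf{9} (1960), 513--538.

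\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Tru} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. \textbf{175} (1995), 151--164.

\end{thebibliography}

\end{document}
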